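\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,bm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\oddness}{\mathsf{o}}
\newcommand{\odd}{\mathsf{odd}}
\newcommand{\vstat}[2]{\mathsf{VSTAT}_{#1}(#2)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A Short Proof of the Statistical Query Lower Bounds for Tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Tensor PCA, the task is to detect or estimate the mean of a Gaussian tensor of order $k$ and side $d$, given that this mean has rank one and unit norm. Dudeja and Hsu determined how many samples a Statistical Query (SQ) algorithm needs if it makes polynomially many queries. The answer lies between $d^{k/2}$ and $d^k$, and depends on the symmetries of the mean. We give a short, self-contained proof of their lower bound, for both testing and estimation and for every pattern of symmetries. The proof reduces arbitrary queries to linear ones through the inequality $e^t \le 1+t+t^2$, and bounds the moments of a linear query by Cauchy--Schwarz. It uses no Hermite or Fourier expansion, hypercontractivity, Poisson computation or statistical dimension. It also gives an explicit stretched-exponential bound on the number of queries.
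\end{abstract}

\section{Introduction}

The Tensor PCA problem of \citet{RM14} concerns $n$ independent tensors of order $k \ge 2$ and side $d$, each distributed as
\begin{align*}
D_{\bm\mu}: \quad \bm T = \bm\mu + \bm Z, \qquad Z_{j_1,\dots,j_k} \overset{\text{i.i.d.}}{\sim} \mathcal N(0,1).
\end{align*}
The testing problem is to decide whether $\bm\mu = \bm 0$ or $\bm\mu$ is a rank-1 tensor of unit norm. The estimation problem is to approximate $\bm\mu$ in the second case. On the order of $d$ samples are enough for both, while the known polynomial time methods use about $d^{k/2}$ \citep{RM14,HSS15}.

In the Statistical Query (SQ) model of \citet{Kea98}, an algorithm never sees the samples. It names statistics, and an adversary reports their expectations up to an error of the size that $n$ samples would produce. \citet{DH21} found the sample complexity of Tensor PCA in this model. It can be far above $d^{k/2}$, and it reaches $d^k$ when $\bm\mu$ has no symmetry.

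Their lower bound comes from expanding a query in Hermite polynomials and analyzing all degrees of the expansion together. In this paper we show that it is enough to analyze linear queries. This leaves a proof of about two pages.

\subsection{Problem Definition and the Statistical Query Model}

We work in the setting of \citep{DH21}. A labelling function $\pi:[k]\to[K]$, known to the algorithm, records which factors of the signal coincide. The possible signals are
\begin{align}
\label{eq:signal}
\bm\mu = d^{-k/2}\, \bm v_{\pi(1)} \otimes \dots \otimes \bm v_{\pi(k)}, \qquad \bm v_1,\dots,\bm v_K \in \R^d, \quad \|\bm v_i\| = \sqrt d,
\end{align}
and $\mathcal D(\pi)$ is the set of the corresponding distributions $D_{\bm\mu}$. The \emph{oddness} $\oddness$ is the number of labels $i$ for which $|\pi^{-1}(i)|$ is odd.

\begin{definition}[VSTAT oracle; \citealp{FGRVX17}]
A query is a measurable function $q$ from tensors to $[0,1]$. Let $p = \E_D q$. A number $y$ is a \emph{valid response} to $q$ for $D$ if
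\begin{align*}
|y - p| \le \max\left( \frac1n, \sqrt{\frac{p(1-p)}{n}} \right).
\end{align*}
A $\vstat{D}{n}$ oracle is any rule that gives only valid responses.
\end{definition}

\begin{definition}[Testing and Estimation in the SQ Model]
Consider an algorithm that makes at most $B$ adaptive queries to a $\vstat{D}{n}$ oracle. A \emph{test} is correct if it reports which of $D = D_{\bm 0}$ and $D \in \mathcal D(\pi)$ holds. An \emph{estimator} for $D = D_{\bm\mu} \in \mathcal D(\pi)$ is correct if its output satisfies $\|\hat{\bm\mu} - \bm\mu\| \le 1/4$. The algorithm \emph{solves the problem with $n$ samples and $B$ queries} if, for every allowed $D$ and every such oracle, it is correct with probability at least $2/3$ over its own randomness.
\end{definition}

The definitions in \citep{DH21} allow no probability of error, so a lower bound under ours implies one under theirs.

\subsection{Our Contribution}

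We give a new proof of the main theorem of \citep{DH21}, in the following explicit form.

\begin{theorem}
\label{thm:main}
Let $k \ge 2$ and $d \ge 4$. Consider one of the following problems, with the indicated value of $r$:
\begin{enumerate}
\item Testing when $\oddness = 0$, with $r = 0$.
\item Estimation when $\oddness = 0$, with $r = 2$.
\item Testing or estimation when $\oddness \ge 1$, with $r = \oddness$.
\end{enumerate}
If an SQ algorithm solves the problem with $n$ samples and $B$ queries, then
\begin{align}
\label{eq:main}
B \ge \frac16 \left( \frac{d^{(k+r)/2}}{4\,(ku)^k\, n} \right)^{u} \qquad \text{for every } u \in \N.
\end{align}
In particular, let $C_0 \ge 0$, $\epsilon \in (0,1)$ and $L \in \N$. If $n \le C_0\, d^{(k+r)/2-\epsilon}$, then $B \ge c_1 d^L$, where $c_1>0$ depends only on $k, L, \epsilon, C_0$.
\end{theorem}

The last assertion is Theorem~1 of \citep{DH21}, and the algorithms in that paper show that the exponent $(k+r)/2$ is optimal. The new proof has three features.
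\begin{enumerate}
\item It is elementary. A general fact about Gaussian shifts (Proposition~\ref{prop:gauss}) is combined with one moment bound (Proposition~\ref{prop:linear}). Both are proved here from the Cauchy--Schwarz and Jensen inequalities.
\item The three problems are handled by the same calculation, in which $r$ is a parameter.
\item It is quantitative. Put $R = d^{(k+r)/2}/(4n)$. If $R \ge (ek)^k$, then taking $u = \lfloor R^{1/k}/(ek) \rfloor$ in Eq.~\ref{eq:main} gives $B \ge \frac16 \exp(R^{1/k}/e - k)$. So the number of queries is stretched-exponential in the range of the theorem, and for $B$ polynomial in $d$ the slack $d^{\epsilon}$ can be reduced to $O(\log^k d)$.
\end{enumerate}

\subsection{Related Work}

\paragraph{The original proof:} \citet{DH21} follow the method of \citet{FPV18}, which \citet{LNRW19} also used for matrix mean estimation. They bound a statistical dimension by converting the Hermite expansion of a query into a Boolean Fourier expansion and applying hypercontractivity. The resulting coefficients are interpreted as parity probabilities of a Poisson tensor, rewritten as Rademacher expectations, and estimated case by case. We know of no other proof of the full theorem. We keep their prior, their two reference distributions and their use of high moments. The freedom to choose the reference distribution in an estimation problem goes back to \citet{Fel17}.

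\paragraph{Bounds from pairwise correlations:} \citet{FGRVX17} introduced the scheme of answering from a reference distribution and applying Cauchy--Schwarz over the alternatives that a query rules out. Steps~1 and~2 in Appendix~\ref{app:gauss} are adapted from them. Their statistical dimension averages the \emph{absolute values} of pairwise correlations, as do the criteria studied by \citet{BBHLS21} and \citet{CMZZ25}. For Tensor PCA these absolute values have order $d^{-k/2}$ whatever $\pi$ is, so the criteria reach the right exponent only in the first case of Theorem~\ref{thm:main}. We keep the sign of the correlation. The closest precursor of Proposition~\ref{prop:gauss} is the observation in \citep{BBHLS21} that, for Gaussian shifts, the high-degree part of the likelihood ratio is controlled by its low-degree part. \citet{DKRS23} also dispense with statistical dimension, for a different problem and by means of Hermite expansions.

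\paragraph{Classical ingredients:} The formula for the second moment of a Gaussian mixture likelihood ratio is standard \citep{IS03}. Using a high moment to bound an average over a set that is not too small is the idea behind the level-$k$ inequalities \citep[Chapter~9]{OD14}. Up to a factor depending on $k$ in the value of $\lambda$, Proposition~\ref{prop:linear} can also be derived from Bonami's inequality and a count of indices. We prove it directly by the classical expansion into pairings. Lemma~\ref{lem:cs} is a special case of an inequality of \citet{Fin92}.

\subsection{Notation}

We write $[k] = \{1,\dots,k\}$ and $\N = \{1,2,\dots\}$. Tensors are indexed by $\bm j = (j_1,\dots,j_k) \in [d]^k$ and treated as vectors, with the Euclidean inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. For a function $f$ on a finite set, $\|f\|^2$ is the sum of the squares of its values. The notation $D_{\bm x} = \mathcal N(\bm x, \bm I)$ is used for any tensor $\bm x$, of rank one or not.

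\section{Proof Overview for Theorem \ref{thm:main}}
\label{sec:overview}

We draw a random signal and split it as $\bm\mu = \bm m + \bm h$, where $\bm m$ is not random. The oracle tries to answer every query $q$ with $\E_{D_{\bm m}} q$, which reveals nothing about $\bm h$. So we need to show that this response is rarely invalid.

\subsection{Reduction to Linear Queries}

Moving the mean by $\bm h$ changes the expectation of the linear statistic $\ip{\bm a}{\bm T}$ by $\ip{\bm a}{\bm h}$. The first proposition says that a moment bound on these changes controls every query.

\begin{proposition}
\label{prop:gauss}
Let $\bm m$ be a fixed tensor, and let $\bm h$ be a random tensor with finite support and $\|\bm h\| \le 1$. Suppose that, for some $u \in \N$ and $\lambda > 0$,
\begin{align}
\label{eq:moment}
\E \ip{\bm a}{\bm h}^{2u} \le \lambda^u \qquad \text{for all } \bm a \text{ with } \|\bm a\| \le 1.
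\end{align}
Then for every query $q$,
\begin{align*}
\P_{\bm h}\left[ \E_{D_{\bm m}} q \text{ is not a valid response to } q \text{ for } D_{\bm m + \bm h} \right] \le 2\,(4n\lambda)^u.
\end{align*}
\end{proposition}

The proof is in Appendix~\ref{app:gauss}. The shifts that $q$ rules out from one side form a mixture that $q$ can distinguish from $D_{\bm m}$. The $\chi^2$-divergence of that mixture is $\E e^{\ip{\bm g}{\bm g'}} - 1$, where $\bm g, \bm g'$ are two independent ruled-out shifts. This is at most $\E\ip{\bm g}{\bm g'} + \E\ip{\bm g}{\bm g'}^2$, and Eq.~\ref{eq:moment} controls both terms.

\subsection{Moments of a Linear Query}

Let $\bm v_1,\dots,\bm v_K$ be independent and uniform on $\{\pm1\}^d$, and define $\bm\mu$ by Eq.~\ref{eq:signal}. Then
\begin{align*}
\mu_{\bm j} = d^{-k/2} \prod_{l=1}^k (v_{\pi(l)})_{j_l}.
\end{align*}
Call $(\pi(l), j_l)$ the \emph{name} of the $l$-th sign in this product. Signs with different names are independent. Let $\odd(\bm j)$ be the number of names that occur an odd number of times in the product, and set
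\begin{align}
\label{eq:split}
h_{\bm j} = \begin{cases} \mu_{\bm j} & \text{if } \odd(\bm j) \ge r, \\ 0 & \text{otherwise,} \end{cases} \qquad\qquad \bm m = \bm\mu - \bm h.
\end{align}
Clearly $\|\bm h\| \le \|\bm\mu\| = 1$. Moreover, $\bm m$ is not random in any case of Theorem~\ref{thm:main}:
\begin{itemize}
\item In cases 1 and 3, $r = \oddness$. Each label used an odd number of times contributes at least one name of odd multiplicity. So $\odd(\bm j) \ge r$ for all $\bm j$, and $\bm m = \bm 0$.
\item In case 2, $k$ is even and hence so is $\odd(\bm j)$. Thus $\odd(\bm j) < 2$ forces $\odd(\bm j) = 0$, and such an entry $\mu_{\bm j}$ always equals $d^{-k/2}$.
\end{itemize}

\begin{proposition}
\label{prop:linear}
Let $0 \le r \le k$ and $u \in \N$. The tensor $\bm h$ of Eq.~\ref{eq:split} satisfies Eq.~\ref{eq:moment} with $\lambda = (ku)^k\, d^{-(k+r)/2}$.
\end{proposition}

The proof is in Appendix~\ref{app:linear}. It also explains the exponent. Relative to the baseline $\lambda \approx d^{-k}$, a linear query gains a factor $d$ for each pair of modes that it traces out, and it can trace out at most $(k-r)/2$ pairs.

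Theorem~\ref{thm:main} follows from the two propositions by a union bound over the queries, given in Appendix~\ref{app:main}.

\section{Effect of Noise Variance}

\citet{DH21} extend their lower bound to noise of variance $\sigma^2 \ge 1$ by simulating one oracle with another. Here the extension is a change of scale.

\begin{corollary}
If the entries of $\bm Z$ have variance $\sigma^2 \ge 1$, then Theorem~\ref{thm:main} holds with $n/\sigma^2$ in place of $n$ in Eq.~\ref{eq:main}.
\end{corollary}

\begin{proof}
The tensor $\bm T/\sigma$ has distribution $D_{\bm m/\sigma + \bm h/\sigma}$. The shift $\bm h/\sigma$ has norm at most one and satisfies Eq.~\ref{eq:moment} with $\lambda/\sigma^2$. Apply Proposition~\ref{prop:gauss} to this shift, and leave the rest of Appendix~\ref{app:main} unchanged.
\end{proof}

\section{Conclusions and Future Work}

The SQ lower bounds for Tensor PCA, including their dependence on symmetry and the gap between testing and estimation, follow from the moments of linear queries. Proposition~\ref{prop:gauss} does not use the tensor structure, so it applies to other Gaussian mean problems with bounded signal. Two questions are not addressed here. The first is the correct power of $\log B$ in the sample complexity. The second is the behaviour for $\sigma^2 \to 0$, where the rescaled shift is no longer bounded.

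\appendix

\section{Proof of Proposition \ref{prop:gauss}}
\label{app:gauss}

\begin{proof}
Write $p_0 = \E_{D_{\bm m}} q$, $s^2 = \Var_{D_{\bm m}} q$ and $\Delta(\bm h) = \E_{D_{\bm m+\bm h}} q - p_0$. If $s = 0$, then $q$ is constant almost everywhere and $p_0$ is always valid. So assume $s > 0$.

\paragraph{Step 1, Invalid responses:} Suppose that $p_0$ is invalid for $D_{\bm m+\bm h}$, and let $p = p_0 + \Delta$. Then $|\Delta| < n\Delta^2$ and $p(1-p) < n\Delta^2$. Since $0 \le q \le 1$ and $x(1-x)$ is 1-Lipschitz on $[0,1]$,
\begin{align*}
s^2 \le p_0(1-p_0) \le p(1-p) + |\Delta| < 2n\Delta^2.
\end{align*}
It therefore suffices to show that
\begin{align*}
\alpha := \P\left[ \Delta(\bm h) > s/\sqrt{2n} \right] \le (4n\lambda)^u,
\end{align*}
because the same bound for the query $1-q$ covers negative $\Delta$. Assume $\alpha > 0$, and let $\bm g, \bm g'$ be independent copies of $\bm h$ conditioned on this event.

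\paragraph{Step 2, Cauchy--Schwarz:} The density of $\bm g + \bm Z$ relative to that of $\bm Z$ is
\begin{align*}
\Lambda(\bm z) = \E_{\bm g} \exp\left( \ip{\bm g}{\bm z} - \|\bm g\|^2/2 \right).
\end{align*}
The Gaussian moment generating function gives $\E \Lambda(\bm Z) = 1$ and $\E \Lambda(\bm Z)^2 = \E e^{\ip{\bm g}{\bm g'}}$. Hence
\begin{align*}
\frac{s}{\sqrt{2n}} < \E \Delta(\bm g) = \Cov\big( q(\bm m + \bm Z), \Lambda(\bm Z) \big) \le s \left( \E e^{\ip{\bm g}{\bm g'}} - 1 \right)^{1/2}.
\end{align*}
Since $|\ip{\bm g}{\bm g'}| \le 1$ and $e^t \le 1 + t + t^2$ for $|t| \le 1$, we obtain
\begin{align}
\label{eq:twoterms}
\frac{1}{2n} < \|\E \bm g\|^2 + \E \ip{\bm g}{\bm g'}^2.
\end{align}

\paragraph{Step 3, Both terms are linear queries:} Conditioning on an event of probability $\alpha$ multiplies the mean of a nonnegative variable by at most $1/\alpha$. So for $\|\bm a\| \le 1$, Jensen's inequality and Eq.~\ref{eq:moment} give
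\begin{align*}
\left( \E\ip{\bm a}{\bm g} \right)^2 \le \E \ip{\bm a}{\bm g}^2 \le \left( \E \ip{\bm a}{\bm g}^{2u} \right)^{1/u} \le \lambda\, \alpha^{-1/u}.
\end{align*}
Taking $\bm a$ in the direction of $\E\bm g$ bounds the first term of Eq.~\ref{eq:twoterms} by $\lambda \alpha^{-1/u}$. Conditioning on $\bm g'$ and taking $\bm a = \bm g'$ gives the same bound for the second. Thus $1/(2n) < 2\lambda \alpha^{-1/u}$, that is, $\alpha < (4n\lambda)^u$.
\end{proof}

\section{Proof of Proposition \ref{prop:linear}}
\label{app:linear}

We need the following iterated form of Cauchy--Schwarz.

\begin{lemma}
\label{lem:cs}
Take finitely many variables, each ranging over $[d]$, and nonnegative functions $f_t$, each of some subset of the variables. Suppose that $w$ of the variables are arguments of exactly one function and the others are arguments of exactly two. Then, summing over all values of the variables,
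\begin{align*}
\sum \prod_t f_t \le d^{w/2} \prod_t \|f_t\|.
\end{align*}
\end{lemma}

\begin{proof}
Sum out one variable $x$ at a time, using
\begin{align*}
\sum_x f f' \le \Big( \sum_x f^2 \Big)^{1/2} \Big( \sum_x f'^2 \Big)^{1/2} \qquad \text{or} \qquad \sum_x f \le \sqrt d\, \Big( \sum_x f^2 \Big)^{1/2},
\end{align*}
according as $x$ is an argument of two functions or of one. The new function $(\sum_x f^2)^{1/2}$ has the same norm as $f$ and the same remaining arguments. When no variable is left, each function has been replaced by its norm.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Let $\|\bm a\| \le 1$ and $J = \{\bm j : \odd(\bm j) \ge r\}$. Expanding the power,
\begin{align*}
\E \ip{\bm a}{\bm h}^{2u} = d^{-ku} \sum_{\bm j^1,\dots,\bm j^{2u} \in J} \left( \prod_{t=1}^{2u} a_{\bm j^t} \right) \E \prod_{t=1}^{2u} \prod_{l=1}^k (v_{\pi(l)})_{j^t_l}.
\end{align*}
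View $\bm j^1,\dots,\bm j^{2u}$ as the rows of a $2u \times k$ array, in which cell $(t,l)$ has the name $(\pi(l), j^t_l)$. The expectation on the right is $1$ if every name occurs an even number of times in the array, and $0$ otherwise.

In the first case, the cells can be split into $ku$ pairs so that paired cells have the same name. Each row has at least $r$ names of odd multiplicity, so at least $r$ of its cells are paired with cells of other rows. Hence at most $(k-r)/2$ pairs lie inside any one row. Call a pairing of the cells with this last property \emph{admissible}. Then
\begin{align*}
\E \ip{\bm a}{\bm h}^{2u} \le d^{-ku} \sum_{M \text{ admissible}} \;\; \sum_{\substack{\text{arrays constant on} \\ \text{each pair of } M}} \;\; \prod_{t=1}^{2u} |a_{\bm j^t}|.
\end{align*}

Fix $M$. The inner sum has one variable in $[d]$ for each pair. The factor $|a_{\bm j^t}|$ is a function of the variables whose pairs meet row $t$. Its norm is at most $\|\bm a\| \le 1$, since distinct values of these variables give distinct indices $\bm j^t$. A variable is an argument of two factors unless its pair lies inside one row, and there are at most $2u \cdot (k-r)/2$ such pairs. By Lemma~\ref{lem:cs}, the inner sum is at most $d^{u(k-r)/2}$.

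The number of pairings is $1 \cdot 3 \cdots (2ku-1)$, which is at most $(ku)^{ku}$ by the AM--GM inequality. Therefore
\begin{align*}
\E \ip{\bm a}{\bm h}^{2u} \le d^{-ku}\, (ku)^{ku}\, d^{u(k-r)/2} = \left( (ku)^k\, d^{-(k+r)/2} \right)^u. \tag*{\qedhere}
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{app:main}

\begin{proof}
Draw $\bm\mu = \bm m + \bm h$ as in Section~\ref{sec:overview}. Let $\lambda = (ku)^k d^{-(k+r)/2}$ and $\delta = 2(4n\lambda)^u$.

Define the \emph{reference run} by answering each query $q$ of the algorithm with $\E_{D_{\bm m}} q$, and stopping without output if it asks more than $B$ queries. This run depends only on the algorithm's random seed. For the actual run, use the $\vstat{D_{\bm\mu}}{n}$ oracle that returns $\E_{D_{\bm m}} q$ when this is valid, and $\E_{D_{\bm\mu}} q$ otherwise.

The two runs agree unless some response in the reference run is invalid for $D_{\bm\mu}$. For each seed, Propositions~\ref{prop:gauss} and~\ref{prop:linear} and a union bound show that this has probability at most $B\delta$. Hence
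\begin{align}
\label{eq:union}
\frac23 \le B\delta + \P\left[ \text{the output of the reference run is correct for } D_{\bm\mu} \right].
\end{align}
We claim that the last probability is at most $1/3$.

\begin{description}
\item[Testing:] Here $\bm m = \bm 0$, so the reference responses are valid for $D_{\bm 0}$. The algorithm therefore reports $D \in \mathcal D(\pi)$ with probability at most $1/3$.

\item[Estimation:] Fix the seed, and with it the output $\hat{\bm\mu}$. We may assume that some $\bm\mu'$ in the support of the prior, with factors $\bm v'_i$, is within $1/4$ of $\hat{\bm\mu}$, since otherwise the output is never correct. Correctness for $\bm\mu$ then implies $\|\bm\mu - \bm\mu'\| \le 1/2$, and so
\begin{align*}
\frac78 \le \ip{\bm\mu}{\bm\mu'} = \prod_{l=1}^k \frac{\ip{\bm v_{\pi(l)}}{\bm v'_{\pi(l)}}}{d} \le \frac{|\ip{\bm v_{\pi(1)}}{\bm v'_{\pi(1)}}|}{d}.
\end{align*}
The right side has second moment $1/d$. By Markov's inequality, this event has probability at most $64/(49d) \le 1/3$.
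\end{description}

Now Eq.~\ref{eq:union} gives $B \ge 1/(3\delta)$, which is Eq.~\ref{eq:main}. Finally, if $n \le C_0 d^{(k+r)/2-\epsilon}$, take $u = \lceil L/\epsilon \rceil$ to obtain
\begin{align*}
B \ge \frac16 \left( 4(1+C_0)(ku)^k \right)^{-u} d^{L}. \tag*{\qedhere}
\end{align*}
\end{proof}

\begin{thebibliography}{14}

\bibitem[Brennan et~al.(2021)]{BBHLS21}
M.~Brennan, G.~Bresler, S.~B. Hopkins, J.~Li, and T.~Schramm.
Statistical query algorithms and low-degree tests are almost equivalent.
In \emph{Conference on Learning Theory}, 2021. arXiv:2009.06107.

\bibitem[Chen et~al.(2025)]{CMZZ25}
S.~Chen, T.~Misiakiewicz, I.~Zadik, and P.~Zhang.
An optimized Franz-Parisi criterion and its equivalence with SQ lower bounds.
arXiv:2506.06259, 2025.

\bibitem[Diakonikolas et~al.(2023)]{DKRS23}
I.~Diakonikolas, D.~Kane, L.~Ren, and Y.~Sun.
SQ lower bounds for non-Gaussian component analysis with weaker assumptions.
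In \emph{Advances in Neural Information Processing Systems}, 2023. arXiv:2403.04744.

\bibitem[Dudeja and Hsu(2021)]{DH21}
R.~Dudeja and D.~Hsu.
Statistical query lower bounds for tensor PCA.
\emph{Journal of Machine Learning Research}, 22(83):1--51, 2021. arXiv:2008.04101.

\bibitem[Feldman(2017)]{Fel17}
V.~Feldman.
A general characterization of the statistical query complexity.
In \emph{Conference on Learning Theory}, 2017.

\bibitem[Feldman et~al.(2017)]{FGRVX17}
V.~Feldman, E.~Grigorescu, L.~Reyzin, S.~Vempala, and Y.~Xiao.
Statistical algorithms and a lower bound for detecting planted cliques.
\emph{Journal of the ACM}, 64(2), 2017.

\bibitem[Feldman et~al.(2018)]{FPV18}
V.~Feldman, W.~Perkins, and S.~Vempala.
On the complexity of random satisfiability problems with planted solutions.
\emph{SIAM Journal on Computing}, 47(4), 2018.

\bibitem[Finner(1992)]{Fin92}
H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
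\emph{The Annals of Probability}, 20(4), 1992.

\bibitem[Hopkins et~al.(2015)]{HSS15}
S.~B. Hopkins, J.~Shi, and D.~Steurer.
Tensor principal component analysis via sum-of-square proofs.
In \emph{Conference on Learning Theory}, 2015.

\bibitem[Ingster and Suslina(2003)]{IS03}
Yu.~I. Ingster and I.~A. Suslina.
\emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}.
Springer, 2003.

\bibitem[Kearns(1998)]{Kea98}
M.~Kearns.
Efficient noise-tolerant learning from statistical queries.
\emph{Journal of the ACM}, 45(6), 1998.

\bibitem[Li et~al.(2019)]{LNRW19}
J.~Li, A.~Nikolov, I.~Razenshteyn, and E.~Waingarten.
On mean estimation for general norms with statistical queries.
In \emph{Conference on Learning Theory}, 2019. arXiv:1902.02459.

\bibitem[O'Donnell(2014)]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[Richard and Montanari(2014)]{RM14}
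E.~Richard and A.~Montanari.
A statistical model for tensor PCA.
In \emph{Advances in Neural Information Processing Systems}, 2014.

\end{thebibliography}

\end{document}
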